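\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\Prob{\mathsf{P}}
\def\G{\Gamma}
\def\D{\Delta}
\def\eps{\varepsilon}
\def\SL{{\rm SL}}
\def\ord{{\rm ord}\,}
\def\tr{{\rm tr}}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}

\title[Optimal lifting in homogeneous spaces]{On optimal lifting in homogeneous spaces and a modular form of Zaremba's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a Zariski dense semigroup of integer matrices in a simple algebraic group $G$, and let $Y=G/H$. We prove that almost every two points of $Y$ modulo $p$ are joined by an element of a ball of $\G$ as soon as the ball has $p^{\dim Y+\eps}$ elements. The exponent is best possible. The result holds for every large prime if the growth exponent of $\G$ is at least $\dim Y$, and for all but $O(X^{\dim Y/\dim G})$ primes $p\le X$ in general. The main step is a sharp growth theorem for product sets in $G(\F_p)$ relative to $H$.
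\end{abstract}

\maketitle

\section{Introduction}

Every reduced fraction $a/q\in(0,1)$ has a continued fraction expansion
\[
\frac aq=[0;b_1,\dots,b_s]\,,\qquad b_s\ge 2\,.
\]
Zaremba conjectured that each $q>1$ has a numerator with all $b_j\le5$, and Hensley \cite{H96} that the bound $2$ suffices for large prime $q$. Bourgain and Kontorovich \cite{BK} obtained an absolute bound for almost all $q$. Shkredov \cite{S26} and Zhang \cite{Zh} have recently announced a very large absolute bound for all $q$; we do not use these results.

Moshchevitin and Shkredov \cite{MS} studied the modular problem, in which $q$ only has to be divisible by a given prime $p$. They found $q=O(p^{30})$ with bounded $b_j$, and $q=O(p^C)$ with $b_j\le2$. Their proof, like its sequel \cite{S20} on parabolic subgroups, rests on the following question. How large must a ball in a thin semigroup be in order to meet a coset of the Borel subgroup modulo $p$, that is, to carry one point of $\PP^1(\F_p)$ to another? For typical points the ball needs at least about $p$ elements. We show that this counting bound is the truth, in every simple group and with any algebraic subgroup in place of the Borel one.

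Let $G\subseteq\SL_m$ be a connected, simply connected, absolutely almost simple group over $\Q$, for example $\SL_m$ itself. Let $H$ be a proper algebraic subgroup over $\Q$. Put
\[
Y=G/H\,,\qquad n=\dim Y\,,\qquad d=\dim G\,,
\]
and for large $p$ put $G_p=G(\F_p)$ and $Y_p=G_p/H(\F_p)$. Let $\G\subseteq G\cap\SL_m(\Z)$ be a semigroup with identity which is Zariski dense in $G$. A {\it height} on $\G$ is a function $h$ with
\[
h(\gamma\gamma')\le h(\gamma)h(\gamma')\,,\qquad h(\gamma)\ge\|\gamma\|\,,
\]
where $\|\cdot\|$ is the operator norm. The norm itself is a height. Write $\G(T)=\{\gamma\in\G : h(\gamma)\le T\}$.

\begin{theorem}\label{t:main}
The limit $\delta=\lim_{T\to\infty}\log|\G(T)|/\log T$ exists and is positive. For every $\eps>0$ there are $\kappa>0$ and a set of primes $\mathcal E$ such that for $p\notin\mathcal E$ all but at most $p^{-\kappa}|Y_p|^2$ pairs $(y,z)\in Y_p^2$ satisfy $z=\gamma y$ for some $\gamma\in\G$ with
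\[
h(\gamma)\le|Y_p|^{1/\delta+\eps}\,.
\]
If $\delta\ge n$, then $\mathcal E$ is finite. In any case $\mathcal E$ contains $O(X^{n/d})$ primes up to $X$.
\end{theorem}

The exponent $1/\delta$ is optimal, since $\G(T)$ joins at most $|Y_p||\G(T)|$ pairs. If $\G$ is finitely generated with exponential growth rate $\omega$, we may take $h(\gamma)=K^{{\rm length}(\gamma)}$ with a large $K$. The theorem then says that the typical distance in the Schreier graph on $Y_p$ is $(1+O(\eps))\log|Y_p|/\log\omega$.

Behind Theorem \ref{t:main} is a statement about arbitrary subsets of $G_p$, with no exceptional primes. It says that a long product set loses almost nothing when it is projected to $Y_p$.

\begin{theorem}\label{t:finite}
For $0<\eps<1$ and $k\ge1$ there are $\eta=\eta(Y,\eps)>0$ and $\theta=\theta(Y,k)>0$ such that the following holds for all large $p$. Let $A\subseteq G_p$, $|A|\le p^\eta$, have fewer than $\theta|A|$ elements in each coset of each proper subgroup. Suppose that no element of $G_p$ has more than $|A|^k/|Y_p|$ representations as a product of $k$ elements of $A$. Then
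\[
|A^ky|\ge p^{n-\eps}
\]
for all but at most $p^{n-\eps/(3n)}$ points $y\in Y_p$.
\end{theorem}

For continued fractions we obtain the next result. Here $q_s$ is the denominator of $[0;b_1,\dots,b_s]$.

\begin{theorem}\label{t:cf}
Let $\mathcal A$ be a finite set of at least two positive integers, and let $w$ be the Hausdorff dimension of the set of irrationals with all partial quotients in $\mathcal A$. Let $\eps>0$.

{\rm(a)} For all but $O(X^{1/3})$ primes $p\le X$, and for all large primes if $w\ge1/2$, all but $o(p^2)$ pairs $(y,z)\in\F_p^2$ satisfy
\[
z\equiv[0;b_1,\dots,b_{s-1},b_s+y]\pmod p
\]
with some $b_j\in\mathcal A$ and $q_s\le p^{1/(2w)+\eps}$.

{\rm(b)} There is $\kappa>0$ such that all but $O(X^{1-\kappa})$ primes $p\le X$ divide the denominator $q\le p^{1/w+\eps}$ of a reduced fraction with partial quotients in $\mathcal A$.
\end{theorem}

For $\mathcal A=\{1,2\}$ one has $w=0.53128\ldots$ \cite{JP}, so $C=1.883$ is admissible in \cite{MS} for almost all $p$. We do not prove Hensley's conjecture. It concerns one special pair of points, about which Theorem \ref{t:main} says nothing. Part (b) comes from a separate and simple argument, and its exponent is not expected to be optimal.

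The property in Theorem \ref{t:main} is called optimal lifting; see \cite{GK}. Sarnak \cite{Sar} proved it for $\SL_2(\Z)$ acting on $\SL_2(\Z/q\Z)$, and \cite{ABN} treats $\SL_m(\Z)$. The closest results to ours are those of Kamber and Lavner \cite{KL}, for $\SL_3(\Z)$ acting on points and flags, and of Assing \cite{As}, for $\SL_m(\Z)$ acting on full flags. These papers concern lattices and use automorphic forms or explicit counts of integer matrices. For $Y=\PP^1$ a direct count works in thin groups too, because a nontrivial M\"obius map has at most two fixed points. In higher rank a matrix can fix a whole hypersurface in $Y$, and we argue differently.

If many orbits are small, then one polynomial of low degree vanishes on the graphs of all our matrices. This step follows Dvir \cite{Dv} and Guruswami, Umans and Vadhan \cite{GUV}. The new ingredient is a zero estimate with the sharp exponent $n$ (Proposition \ref{p:zero}). As in the work of Masser and W\"ustholz \cite{MW} and Philippon \cite{Ph}, we intersect translates of a hypersurface. However, we translate by boundedly many factors only, and use Ramsey's theorem to carry the resulting variety along a long word.

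\section{Definitions}

We write $A^k$ for the set of products of $k$ elements of $A$, and logarithms have base $2$. Implied constants may depend on $G,Y,\G,h$ and on fixed parameters such as $\eps$ and $k$, but never on a prime.

By Chevalley's theorem $Y$ is the orbit of a rational point in $\PP(V)$ for a rational representation $V$ of $G$. Let $\overline Y$ be the reduction of its closure modulo $p$, regarded over $\overline\F_p$. The following facts are standard for large $p$.

\smallskip
\noindent$\bullet$ Proper normal subgroups of $G_p$ are central and have order $O(1)$. The group $G_p$ is generated by elements of order $p$, so proper subgroups have index at least $p$.

\noindent$\bullet$ The variety $\overline Y$ is irreducible of dimension $n$ and is defined by $O(1)$ forms of degree $O(1)$. Also $|Y_p|\asymp p^n$.

\noindent$\bullet$ Forms of degree $D$ restricted to $\overline Y$ span a space of dimension at least $\binom{D+n}{n}$. Such a form, if nonzero on $\overline Y$, has $O(Dp^{n-1})$ zeros in $Y_p$.
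\smallskip

We use B\'ezout's inequality as follows: polynomials of degree at most $D$ cut out on an irreducible variety $W$ at most $D^i\deg W$ components of codimension $i$.

We also need the theorems of Nori \cite{No} and of Salehi Golsefidy and Varj\'u \cite{SV}: a finite symmetric set of integer matrices which generates a Zariski dense subgroup of $G$ generates $G_p$ for large $p$, and the corresponding Cayley graphs are expanders.

\begin{lemma}\label{l:gap}
There are a finite set $S\subseteq\G$ and $0<\lambda<1$ such that for all large $p$ and all subgroups $L\le G_p$ the operator $\mathsf T=|S|^{-1}\sum_{s\in S}s$ has norm at most $\lambda$ on the functions of mean zero in $\ell^2(G_p/L)$.
\end{lemma}
\begin{proof}
Choose a finite $S\subseteq\G$ with $1\in S$ for which the Zariski closure of the group $\langle S\rangle$ has the largest dimension. Its identity component does not change when an element of $\G$ is added to $S$. Hence it is normalized by $\G$, and so by $G$. It is nontrivial, because torsion subgroups of $\SL_m(\Z)$ are finite. Thus $\langle S\rangle$ is Zariski dense. By expansion, $\max_{s\in S}\|sf-f\|\gg1$ for unit vectors $f$ of mean zero. It remains to note that $1-\|\mathsf Tf\|^2=\frac12|S|^{-2}\sum_{s,s'}\|sf-s'f\|^2$.
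\end{proof}

Let $\beta$ be a probability measure with finite support $B$, where $B\subseteq G_p$ or $B\subseteq\G$. We call $\beta$ {\it $\theta$--spread modulo $p$} if every coset of every proper subgroup of $G_p$ has mass less than $\theta$. A {\it word} is a tuple $u=(b_1,\dots,b_k)$ of elements of $B$. Words carry the product measure $\Prob$. We put $\pi(u)=b_k\cdots b_1$ and write $\pi_p(u)$ for its image in $G_p$.

A set $\Omega$ of words is {\it $\theta$--recurrent} if, for independent $b_1,\dots,b_{3k}$ with law $\beta$, with probability at least $\theta$ all the words $(b_{i+1},\dots,b_{i+k})$, $0\le i\le2k$, belong to $\Omega$.

\section{On product sets and hypersurfaces}

\begin{lemma}\label{l:Ramsey}
There is $\theta=\theta(k,R)>0$, independent of $\beta$, such that every partition of the words into at most $R$ classes has a $\theta$--recurrent class.
\end{lemma}
\begin{proof}
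By Ramsey's theorem there is $l$ such that every $R$--colouring of the $k$--subsets of $\{1,\dots,l\}$ has a monochromatic subset of size $3k$. Sample $b_1,\dots,b_l$ independently and colour $\{i_1<\dots<i_k\}$ by the class of $(b_{i_1},\dots,b_{i_k})$. Some fixed $3k$--subset is monochromatic in some fixed colour with probability at least $R^{-1}\binom l{3k}^{-1}$.
\end{proof}

Call $Q_1,\dots,Q_r\in\overline\F_p[x_1,\dots,x_N]$ {\it independent on} an irreducible variety $W$ if they vanish on $W$ and their differentials are linearly independent at a general point of $W$. In this case exactly one component $M$ of their zero set contains $W$. It has dimension $N-r$ and is smooth at a general point of $W$.

The next lemma removes multiplicities at the cost of a bounded factor in the degree. The proof uses Frobenius roots of a polynomial, as in \cite{BMS}.

\begin{lemma}\label{l:smooth}
Let $p>2N$ and $D\ge2$. Let $Q_1,\dots,Q_r,Q$ have degree at most $D$, and let $\mathcal W$ be a finite family of irreducible varieties. There is a set $\mathcal R$ of $O_N(\log D)$ polynomials of degree $O_N(D)$ with the following property. If $Q_1,\dots,Q_r$ are independent on $W\in\mathcal W$, and $Q$ vanishes on $W$ but not on the corresponding component $M$, then $Q_1,\dots,Q_r,R$ are independent on $W$ for some $R\in\mathcal R$.
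\end{lemma}
\begin{proof}
Consider such a $W$; then $r<N$. Let $\ord F$ denote the order of vanishing of $F|_M$ at a general point of $W$, and put $\nu=\ord Q$. By B\'ezout's inequality $1\le\nu\le D^N$. Let $\nu_0$ be the power of two with $\nu_0\le\nu<2\nu_0$. Fix a power $q>2D^N$ of $p$, and put $a=\lceil Nq/\nu_0\rceil$. Then
\begin{equation}\label{f:order}
Nq\le a\nu<(2N+1)q\,.
\end{equation}
There is a unique expansion
\[
F:=(Q_1\cdots Q_r)^{q-1}Q^a=\sum_{\alpha\in\{0,\dots,q-1\}^N}F_\alpha^q\,x^\alpha\,,
\]
and $\deg F_\alpha\le(\deg F)/q\le(2N+1)D$. For an ideal $J$ let $J^{[q]}$ be the ideal generated by the $q$th powers of its elements. By uniqueness of the expansion, $F\in J^{[q]}$ if and only if all $F_\alpha$ lie in $J$.

Let $\mathfrak m$ be the ideal of a general point of $W$, and put $J_s=(Q_1,\dots,Q_r)+\mathfrak m^s$. Membership in $J_s^{[q]}$ can be tested in the completed local ring. Take local coordinates $Q_1,\dots,Q_r,v_1,\dots,v_{N-r}$, and let $\overline Q(v)$ be the restriction of $Q$ to $M$. Modulo $(Q_1^q,\dots,Q_r^q)$ we have $F\equiv(Q_1\cdots Q_r)^{q-1}\overline Q^{\,a}$. Therefore
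\[
F\in J_s^{[q]}\quad\Longleftrightarrow\quad\overline Q^{\,a}\in\big((v_1,\dots,v_{N-r})^s\big)^{[q]}\,.
\]
By \eqref{f:order} this holds for $s=1$, since a monomial of degree at least $Nq$ is divisible by some $v_i^q$. It fails for $s=2N+1$, since the ideal on the right consists of series of order at least $sq$. Thus all $F_\alpha$ vanish on $W$, and $\ord F_\alpha\le2N$ for some $\alpha$.

The polynomials $F_\alpha$ depend on $W$ only through $\nu_0$. Since $\mathcal W$ is finite, a general linear combination $F^*$ of them satisfies $1\le\ord F^*\le2N$ for all $W$ with the given $\nu_0$.

For each set $I$ of $r+1$ variables consider the derivation
\[
\partial_I:\ \Phi\mapsto\det\frac{\partial(Q_1,\dots,Q_r,\Phi)}{\partial x_I}\,.
\]
These derivations annihilate the $Q_i$ and span the tangent space of $M$ at a general point of $W$. If $2\le\ord\Phi<p$, the leading form of $\Phi|_M$ has a nonzero partial derivative, so $\ord\partial_I\Phi=\ord\Phi-1$ for some $I$. Hence fewer than $2N$ derivations turn $F^*$ into a polynomial $R$ with $\ord R=1$, as required. Let $\mathcal R$ consist of all these iterated derivatives for all $O_N(\log D)$ values of $\nu_0$.
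\end{proof}

From now on $N=2\dim V$. Let $\mathcal C$ be the affine cone over $\overline Y$. For $g\in G_p$ let $\D_g$ be the closure of $\{(y,\mu gy):y\in\mathcal C,\ \mu\in\overline\F_p\}$. This {\it graph of $g$} is irreducible and has codimension $n$ in $\mathcal C\times\mathcal C\subseteq\overline\F_p^{\,N}$. The group $G_p\times G_p$ acts linearly by $(s,t)(y,z)=(sy,tz)$, and
\[
(s,t)\D_g=\D_{tgs^{-1}}\,.
\]

\begin{proposition}\label{p:zero}
There is an integer $C=C(Y)$ such that the following holds for all large $p$, all $k\ge1$, $D\ge2$ and all $\beta$. Let $P$ be a polynomial of degree at most $D$ which does not vanish on $\bigcup_{g\in G_p}\D_g$. Then the words can be split into at most $C$ classes with the following property.

Suppose that $\beta$ is $\theta$--spread modulo $p$, that $\Omega$ is a $\theta$--recurrent subset of one class, and that $P$ vanishes on $\D_{\pi_p(u)}$ for all $u\in\Omega$. Then there is $E\subseteq\Omega$ with $\Prob(E)\ge\theta$ and
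\[
|\pi_p(E)|\le C(|B|\log D)^CD^n\,.
\]
\end{proposition}
\begin{proof}
In this proof all implied constants depend on $Y$ alone. Let $\mathcal L_0$ consist of $P$ and the equations of $\mathcal C\times\mathcal C$. Form $\mathcal L_{j+1}$ by adding to $\mathcal L_j$

\smallskip
\noindent$\bullet$ all polynomials $Q\circ(s,t)$ with $Q\in\mathcal L_j$ and $s,t\in B$;

\noindent$\bullet$ the sets $\mathcal R$ of Lemma \ref{l:smooth} for all tuples $Q_1,\dots,Q_r,Q\in\mathcal L_j$, $0\le r<N$, with $\mathcal W=\{\D_g:g\in G_p\}$.
\smallskip

\noindent For $j\le2N+2$ the set $\mathcal L_j$ has $\ll(|B|\log D)^{O(1)}$ elements, each of degree $O(D)$.

Let $r_j(g)$ be the largest number of elements of $\mathcal L_j$ which are independent on $\D_g$. It is nondecreasing in $j$ and at most $N$. So there is a least $j\le2N$ with $r_j(g)=r_{j+2}(g)$. Call $(j,r_j(g))$ the {\it type} of $g$, and split the words $u$ according to the type of $\pi_p(u)$.

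For $g$ of type $(j,r)$ fix $Q_1,\dots,Q_r\in\mathcal L_j$ independent on $\D_g$, and let $M(g)\supseteq\D_g$ be the corresponding component. Since $r_{j+2}(g)=r$, Lemma \ref{l:smooth} gives
\begin{equation}\label{f:closed}
Q\in\mathcal L_{j+1}\,,\quad Q|_{\D_g}=0\qquad\Longrightarrow\qquad Q|_{M(g)}=0\,.
\end{equation}
In particular $M(g)\subseteq\mathcal C\times\mathcal C$. It is a component of the zero set of $Q_1,\dots,Q_r$ on $\mathcal C\times\mathcal C$, and its codimension there is at most $n$ because it contains $\D_g$. By B\'ezout's inequality
\begin{equation}\label{f:count}
|\{M(g):g\in G_p\}|\ll(|B|\log D)^{O(1)}D^n\,.
\end{equation}

Suppose that $s,t\in B$ and that $g$ and $g'=tgs^{-1}$ have the same type $(j,r)$. Let $Q_i'$ be the polynomials chosen for $g'$. The polynomials $Q_i'\circ(s,t)$ lie in $\mathcal L_{j+1}$ and vanish on $\D_g$, so by \eqref{f:closed} they vanish on $M(g)$. Thus $(s,t)M(g)$ is an irreducible variety of dimension $N-r$ which contains $\D_{g'}$ and on which all $Q_i'$ vanish. It follows that
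\begin{equation}\label{f:shift}
M(tgs^{-1})=(s,t)M(g)\,.
\end{equation}

Now take independent $b_1,\dots,b_{3k}$ and put $g_i=b_{i+k}\cdots b_{i+1}\in G_p$. With probability at least $\theta$ the words defining $g_0,\dots,g_{2k}$ all lie in $\Omega$. On this event we can apply \eqref{f:shift} to each relation $g_{i+1}=b_{i+k+1}g_ib_{i+1}^{-1}$, and we get
\[
M(g_k)=(g_0,g_k)M(g_0)\,,\qquad M(g_{2k})=(g_k,g_{2k})M(g_k)\,.
\]
With $M^+(g)=(g,1)M(g)$ and $M^-(g)=(1,g^{-1})M(g)$ these identities read
\[
M^-(g_k)=M^+(g_0)\,,\qquad M^+(g_k)=M^-(g_{2k})\,.
\]
The words defining $g_0,g_k,g_{2k}$ are independent. Fix the first and the last so that the event still has probability at least $\theta$. We obtain $E\subseteq\Omega$ with $\Prob(E)\ge\theta$ and two varieties $M^-,M^+$ such that $M^\pm(g)=M^\pm$ for all $g\in\pi_p(E)$.

For these $g$ we have $(g,g)M^-=M^+$. So $\pi_p(E)$ lies in one coset of
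\[
L=\{x\in G_p:(x,x)M^-=M^-\}\,.
\]
Conditioning on all letters but one shows that $\pi_p(u)$ lies in a given coset of a proper subgroup with probability less than $\theta$. Hence $L=G_p$. Consequently the subgroup $L_0=\{x\in G_p:(1,x)M^-=M^-\}$ is normal in $G_p$.

Suppose that $L_0=G_p$, and take $g\in\pi_p(E)$. Then $M(g)=(1,g)M^-=M^-$ is invariant under all $(1,x)$, so it contains every graph. But $P$ vanishes on $M(g)$ by \eqref{f:closed}, contrary to our assumption. Therefore $|L_0|=O(1)$. The map $g\mapsto M(g)=(1,g)M^-$ is then $O(1)$--to--one on $\pi_p(E)$, and \eqref{f:count} gives the result.
\end{proof}

Small orbits supply the polynomial $P$.

\begin{lemma}\label{l:interp}
Let $0<\eps<1$, let $p$ be large and let $\Lambda\subseteq G_p$. Suppose that $|\Lambda y|<p^{n-\eps}$ for at least $p^{n-\eps/(3n)}$ points $y\in Y_p$. Then there is a polynomial of degree $O(p^{1-\eps/(2n)})$ which vanishes on $\D_g$ for every $g\in\Lambda$, but not for every $g\in G_p$.
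\end{lemma}
\begin{proof}
Let $Y'$ be the set of these points. There are $O(p^{2n-\eps})$ pairs $(y,gy)$ with $y\in Y'$, $g\in\Lambda$. Forms of bidegree $(D,D)$ on $\overline Y\times\overline Y$ span a space of dimension $\gg D^{2n}$. So for some $D\ll p^{1-\eps/(2n)}$ a form $P$, nonzero on $\overline Y\times\overline Y$, vanishes at all these pairs.

For $g\in\Lambda$ the form $P(y,gy)$ has degree $2D$ and vanishes on $Y'$. Since $Dp^{n-1}=o(|Y'|)$, it vanishes on $\overline Y$. Thus $P$ vanishes on $\D_g$. If this held for all $g\in G_p$, then $P$ would vanish on $Y_p\times Y_p$. The same count of zeros, applied in each variable, would give $P=0$ on $\overline Y\times\overline Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Put $\eta=\eps/(4C)$ and $\theta=\theta(k,C)$, and let $\beta$ be uniform on $A$. If the conclusion fails, apply Lemma \ref{l:interp} to $\Lambda=A^k$. Lemma \ref{l:Ramsey} and Proposition \ref{p:zero} give a set $E$ with $\Prob(E)\ge\theta$ and $|\pi_p(E)|\ll p^{n-\eps/4}(\log p)^C$. The bound on the number of representations gives $|\pi_p(E)|\ge\theta|Y_p|$. For large $p$ this is a contradiction.
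\end{proof}

\begin{remark}\label{r:group}
Proposition \ref{p:zero} also applies to $G$ itself, with $n=d$. View $G$ as the orbit of $[1:I]$ under $g[y_0:y]=[y_0:gy]$. If $P_0$ is a polynomial of degree at most $D$ in the matrix entries, then
\[
P=(z_0y_0^{m-1})^D\,P_0\big(z\,{\rm adj}(y)/(z_0y_0^{m-1})\big)
\]
has degree $mD$ and vanishes on $\D_g$ exactly when $P_0(g)=0$.
\end{remark}

\section{On balls in thin semigroups}

We need a long product set which fills most of a ball of $\G$, in the sense of exponents. Constructions of this kind go back to Abels, Margulis and Soifer \cite{AMS} and Quint \cite{Qu}; see also \cite{Sk}. We prove the version that we use.

\begin{lemma}\label{l:product}
There is a finite set $F\subseteq\G$ with the following property. For $k\ge1$, $T\ge2$ and any probability measure $\alpha$ on $\G(T)$, there are $f\in F$ and $\Sigma\subseteq\G(T)$ such that $\alpha(\Sigma)\gg_k(\log T)^{-m}$ and every matrix has $O_k(1)$ representations as a product of $k$ elements of $\Sigma f$.
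\end{lemma}
\begin{proof}
For $1\le i\le m$ let $\mathfrak A_i$ be the real span of the exterior powers $\wedge^i\gamma$, $\gamma\in\G$. By Zariski density and complete reducibility this algebra is semisimple, so its trace form is nondegenerate. Hence for any $\xi_i\in\mathfrak A_i$ of norm one the polynomial $\prod_i\tr(\xi_i\cdot\wedge^if)$ is not identically zero on $G$, nor therefore on $\G$. By compactness there is a finite $F\subseteq\G$ such that for all $(\xi_i)$ some $f\in F$ satisfies $|\tr(\xi_i\cdot\wedge^if)|\gg1$ for all $i$.

Let $\zeta>0$ be small in terms of $k$. On $\G(T)$ we have $1\le\|\wedge^ia\|\le T^m$. So $\G(T)$ splits into $O_k((\log T)^m)$ cells, in each of which
\[
\|\wedge^ia-\wedge^ia_0\|\le\zeta\|\wedge^ia_0\|\qquad\text{for all }a,a_0\text{ and }i\,.
\]
Let $\Sigma$ be a cell of largest mass, fix $a_0\in\Sigma$, and put $\nu_i=\|\wedge^ia_0\|$, $\nu_0=1$. Choose $f$ for $\xi_i=\wedge^ia_0/\nu_i$. The spectral radius of $\wedge^i(a_0f)$ is $\gg\nu_i$. As $\zeta$ is small, every product $y$ of $j\le k$ elements of $\Sigma f$ has $\|\wedge^iy\|\asymp\nu_i^j$. Its singular values, in decreasing order, therefore satisfy
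\[
\sigma_i(y)\asymp\tau_i^j\,,\qquad\tau_i=\nu_i/\nu_{i-1}\,.
\]

Let $z=by$, where $b\in\Sigma f$ and $y$ is a product of $j<k$ elements of $\Sigma f$. By induction it suffices to show that $z$ determines $b$ up to $O_k(1)$ choices. Take singular value decompositions $z=U\,{\rm diag}(\sigma_i(z))\,U'$ and $y=U_1\,{\rm diag}(\sigma_i(y))\,U_1'$. Then
\[
U^{-1}bU_1=\big(\sigma_i(z)\,o_{il}/\sigma_l(y)\big)_{i,l}\,,
\]
where $(o_{il})$ is orthogonal. Let $o_J$ be its minor on rows $1,\dots,i$ and a set $J$ of $i$ columns. The corresponding minor of $U^{-1}bU_1$ is $O(\nu_i)$. So if $J$ contains an index $l>i$, then
\[
|o_J|\ll\frac{\prod_{e\in J}\sigma_e(y)}{\sigma_1(y)\cdots\sigma_i(y)}\le\frac{\sigma_l(y)}{\sigma_i(y)}\,.
\]
The Cauchy--Binet formula gives $\sum_{e\le i}o_{el}^2=\sum_{J\ni l}o_J^2$. Hence $|o_{il}|\ll\sigma_l(y)/\sigma_i(y)$ for $l>i$, and for $l\le i$ this is trivial. Thus row $i$ of $U^{-1}b$ has length $O(\tau_i)$. In other words $b=U\,{\rm diag}(\tau_i)\,b^*$, where $\|b^*\|\ll1$ and $|\det b^*|=1$. The matrix $U$ depends on $z$ only. So for any two candidates $b,b'$ the integer matrix $b^{-1}b'$ is bounded.
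\end{proof}

\begin{corollary}\label{c:limit}
The limit $\delta$ in Theorem \ref{t:main} exists, and $0<\delta\le m^2$.
\end{corollary}
\begin{proof}
Put $a(t)=\log|\G(2^t)|$ and $\delta=\limsup a(t)/t\le m^2$. Lemma \ref{l:gap} with $L=\{1\}$ and $p\to\infty$ gives $|S^j|\ge\lambda^{-j}$, so $\delta>0$. Let $t_0=\max_{f\in F}\log h(f)$. Lemma \ref{l:product} for the uniform measure gives
\begin{equation}\label{f:super}
a(k(t+t_0))\ge k\,a(t)-O_k(\log t)\,.
\end{equation}
Given a small $\sigma>0$, take a large $t_1$ with $a(t_1)\ge(\delta-\sigma)t_1$, and put $t_{j+1}=2(t_j+t_0)$. The sum $\sum_j(\log t_j)/t_j$ is small, so \eqref{f:super} with $k=2$ yields $a(t_j)\ge(\delta-2\sigma)t_j$ for all $j\ge 1$. For large $t$ choose $j$ with $1/\sigma\le t/(t_j+t_0)\le3/\sigma$, and let $k$ be the integer part of this ratio. Then \eqref{f:super} gives $a(t)\ge(\delta-O(\sigma))t$.
\end{proof}

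\begin{lemma}\label{l:blocks}
Fix $k\ge1$ and $\sigma,\theta>0$. For all large $Z$ there is a probability measure $\beta$ on $\G(Z^{1/k})$ which is $\theta$--spread modulo every prime $p\ge(\log Z)^{m+1}$ and satisfies $\Prob(\pi(u)=\gamma)\le Z^{-\delta+\sigma}$ for all $\gamma$.
\end{lemma}
\begin{proof}
Let $K$ be the largest height on $S\cup F$. Put $t=\lfloor\sigma'\log Z\rfloor$ with a small fixed $\sigma'>0$, and $T=Z^{1/k}K^{-t-1}$. Let $\alpha$ be the law of $s_1\cdots s_ta$, where the $s_i\in S$ and $a\in\G(T)$ are uniform and independent. Its atoms are at most $|\G(T)|^{-1}$. By Lemma \ref{l:gap} it gives mass at most $1/p+\lambda^t$ to each coset of a proper subgroup of $G_p$.

Apply Lemma \ref{l:product} to $\alpha$ on $\G(K^tT)$. Let $\beta$ be $\alpha$ conditioned on $\Sigma$ and multiplied on the right by $f$. Conditioning increases masses by a factor $O((\log Z)^m)$, so $\beta$ is $\theta$--spread for large $Z$. Finally, $\Prob(\pi(u)=\gamma)\le Z^{o(1)}|\G(T)|^{-k}\le Z^{-\delta+\sigma}$ if $\sigma'$ is small enough.
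\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $0<\eps<1$. Let $C$ be a constant for which Proposition \ref{p:zero} holds both for $Y$ and for $G$. Put $k=\lceil32nC/\eps\rceil$ and $\theta=\theta(k,2C^2)$. For large $X$ put $Z=X^{n/\delta}/3$, and take $\beta$ from Lemma \ref{l:blocks} with $\sigma$ small. Then $\pi(u)\in\G(Z)$ for all words $u$, and $\beta$ is $\theta$--spread modulo every prime $p\ge X$. Moreover $|B|\le X^{2n/k}$, so $|B|^C\le X^{\eps/16}$, and
\begin{equation}\label{f:many}
\Prob(E)\ge\theta\qquad\Longrightarrow\qquad|\pi(E)|\ge\theta X^{n-\eps/8}\,.
\end{equation}

Call a prime $p\in[X,2X]$ {\it exceptional} if $|\G(Z)y|<p^{n-\eps}$ for at least $p^{n-\eps/(3n)}$ points $y\in Y_p$. For such $p$, Lemma \ref{l:interp} and Proposition \ref{p:zero} give a partition $\Pi_p$ of the words into at most $C$ classes. Every $\theta$--recurrent subset of a class contains a set $E$ with
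\begin{equation}\label{f:few}
\Prob(E)\ge\theta\,,\qquad|\pi_p(E)|\ll X^{n-\eps/2+\eps/16}(\log X)^C=o(X^{n-\eps/4})\,.
\end{equation}
If $\delta\ge n$, then $Z<p/2$, so reduction modulo $p$ is injective on $\G(Z)$. Now \eqref{f:many}, \eqref{f:few} and Lemma \ref{l:Ramsey} show that there are no exceptional primes for large $X$.

\medskip
For general $\delta$ we show that there are $O(X^{n/d})$ exceptional primes. We use an interpolation determinant in the manner of Bombieri and Pila \cite{BP}; compare also \cite{Wa}. Put $D=\lfloor X^{(n-\eps/4)/d}\rfloor$. Let $\mathcal P$ be the space of functions on $G$ given by rational polynomials of degree at most $D$ in the entries. Its dimension $l$ satisfies $D^d\ll l\le(D+1)^{m^2}$. Call a set of $l$ points of $\G(Z)$ a {\it frame} if no nonzero element of $\mathcal P$ vanishes on it.

Evaluate a monomial basis of $\mathcal P$ on a frame $\mathcal S$. The determinant is a nonzero integer, and the logarithm of its absolute value is $O(lD\log X)$. Points congruent modulo $p$ give congruent columns, so the determinant is divisible by $p^{\,l-|\mathcal S\bmod p|}$. Hence
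\begin{equation}\label{f:det}
\sum_{X\le p\le2X}\big(l-|\mathcal S\bmod p|\big)\ll lD\,.
\end{equation}

Start with the law of $\pi(u)$. As long as the support contains a frame, subtract the largest possible multiple of the uniform measure on that frame. Each step shrinks the support. We obtain frames $\mathcal S_i$ with weights $\mu_i$, $\sum_i\mu_i\le1$, and a remainder whose support contains no frame. Some nonzero $P_0\in\mathcal P$ vanishes on this support, and we may take it with integer coefficients. By \eqref{f:det}, all but $O(D)$ primes $p\in[X,2X]$ satisfy
\begin{equation}\label{f:good}
\sum_i\mu_i\big(l-|\mathcal S_i\bmod p|\big)\le\theta l/2\,.
\end{equation}
We claim that none of the primes satisfying \eqref{f:good} is exceptional.

Choose a prime $p'\ge X$ so large that reduction modulo $p'$ is injective on $\G(Z)$ and $P_0$ does not vanish on all of $G_{p'}$. Remark \ref{r:group} and Proposition \ref{p:zero}, applied modulo $p'$, give a partition $\Pi'$ of the words. Suppose that $p$ is exceptional and satisfies \eqref{f:good}. Take the common refinement of $\Pi_p$, $\Pi'$ and the partition according to whether $P_0(\pi(u))=0$. By Lemma \ref{l:Ramsey} it has a $\theta$--recurrent class $\Omega$.

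If $P_0(\pi(u))=0$ on $\Omega$, then Proposition \ref{p:zero} modulo $p'$ gives a set $E$ with $\Prob(E)\ge\theta$ and
\[
|\pi(E)|\ll X^{\eps/16}(\log X)^CD^d=o(X^{n-\eps/8})\,,
\]
contrary to \eqref{f:many}. So $P_0(\pi(u))\ne0$ on $\Omega$. Take $E\subseteq\Omega$ as in \eqref{f:few}. The set $\pi(E)$ misses the support of the remainder, and therefore $\sum_i\mu_i|\pi(E)\cap\mathcal S_i|\ge\theta l$. Subtracting \eqref{f:good}, we find $i$ with
\[
|\pi_p(E)|\ge|\pi(E)\cap\mathcal S_i|-\big(l-|\mathcal S_i\bmod p|\big)\ge\theta l/2\gg X^{n-\eps/4}\,.
\]
This contradicts \eqref{f:few} and proves the claim.

\medskip
Let $\mathcal E$ consist of the exceptional primes for all large $X=2^j$, together with finitely many small primes. It has the required size. Let $p\notin\mathcal E$. For all but $p^{n-\eps/(3n)}$ points $y$ the set $U=\G(Z)y$ has at least $p^{n-\eps}$ elements. Outside $S^tU$ the function $\mathsf T^t(1_U-|U|/|Y_p|)$ equals $-|U|/|Y_p|$. So by Lemma \ref{l:gap}
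\[
|Y_p\setminus S^tU|\le\lambda^{2t}|Y_p|^2/|U|\ll p^{-\eps}|Y_p|\qquad\text{for }t=\Big\lceil\frac{\eps\log p}{\log(1/\lambda)}\Big\rceil\,.
\]
The elements of $S^t\G(Z)$ have height $\ll p^{n/\delta+C'\eps}$, where $C'$ does not depend on $\eps$. Taking $\kappa=\eps/(4n)$ and rescaling $\eps$, we obtain the theorem.
\end{proof}

\begin{remark}
The primes enter only through the size of $\pi(E)$ modulo $p$. We do not know whether $\mathcal E$ is finite when $\delta<n$.
\end{remark}

\section{On continued fractions with restricted partial quotients}

We now prove Theorem \ref{t:cf}. Let $\G\subseteq\SL_2(\Z)$ consist of the matrices
\[
\begin{pmatrix}0&1\\1&b_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&b_s\end{pmatrix}=\begin{pmatrix}p_{s-1}&p_s\\q_{s-1}&q_s\end{pmatrix},\qquad b_j\in\mathcal A\,,\quad s\text{ even}\,.
\]
The norm of this matrix lies between $q_s$ and $2q_s$, and it sends $y\in\PP^1$ to $[0;b_1,\dots,b_s+y]$. The words $(a,a)$ and $(b,b)$ with $a\ne b$ give hyperbolic matrices with no common fixed point, so $\G$ is Zariski dense. Take the norm as the height. Hensley's theorem \cite{H89} (see also \cite{BK}) states that $|\G(T)|\asymp T^{2w}$. Thus $\delta=2w$, and part (a) is Theorem \ref{t:main} for the Borel subgroup, where $n=1$ and $d=3$.

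For part (b) let $X$ be a large integer. Choose $X$ matrices of $\G$ with norm $O(X^{1/(2w)})$ and last letter $\max\mathcal A$. A rational number has only one expansion of even length, so their second columns are pairwise non--proportional. The determinant of two such columns is $O(X^{1/w})$ and hence has $O(1)$ prime factors in $[X,2X]$. It follows that for all but $O(X^{1-\eps})$ primes $p\in[X,2X]$ at most $2X^{1+\eps}$ pairs of columns are proportional modulo $p$. For these $p$, by the Cauchy--Schwarz inequality, the columns define a set $U\subseteq\PP^1(\F_p)$ with $|U|\ge X^{1-\eps}/2$.

Let $U^\perp$ be the set of lines orthogonal to the lines in $U$. By Lemma \ref{l:gap}
\[
\langle\mathsf T^t1_U,1_{U^\perp}\rangle\ge\frac{|U|^2}{p+1}-\lambda^t|U|>0
\]
for some $t\le C'\eps\log p$, where $C'$ depends only on $\mathcal A$. So there are $\gamma\in S^t$ and two chosen matrices $\gamma_1,\gamma_2$ such that $p$ divides the lower right entry $q$ of $\gamma_2^{\top}\gamma\gamma_1$. Transposition reverses the word of a matrix, so this product lies in $\G$. Its last letter is $\max\mathcal A\ge2$. Hence $q$ is the denominator of a reduced fraction with partial quotients in $\mathcal A$, and $q\ll p^{1/w+C''\eps}$ with $C''$ depending only on $\mathcal A$. Rescaling $\eps$ and summing over dyadic $X$ gives part (b). \qed

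\begin{remark}
Theorem \ref{t:main} cannot hold for all pairs of points. The condition $p\mid q_s$ corresponds to the pair $(0,\infty)$ and forces $q_s\ge p$. For $\mathcal A=\{1,2\}$ and every large prime, on the other hand, almost all pairs are joined with $q_s\le p^{0.942}$.
\end{remark}

\end{document}
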